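\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{{\rm Re}\,}

\title{Pulsating two-color modes and the exact self-trapping threshold\\
in waveguide arrays with a quadratic defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much power is needed to trap light at a single quadratic waveguide in a linear array. We prove that, far from phase matching, the array supports exact pulsating localized modes at every power above an explicit value $P_c$. This value vanishes as the square root of the second-harmonic coupling, whereas the known threshold for stationary modes stays finite. For weak second-harmonic coupling, we also prove that every input with power below $P_c$ diffracts completely, so that $P_c$ is the exact threshold.
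\end{abstract}

\maketitle

\section{Introduction}

Arrays of coupled optical waveguides are a standard setting for the competition between discrete diffraction and nonlinearity~\cite{review}. In quadratic media, self-trapping involves a fundamental-frequency (FF) wave and its second harmonic (SH). The resulting {\em discrete quadratic solitons} have been observed in lithium niobate arrays~\cite{exp}, where the SH coupling is much weaker than the FF coupling.

Two-color modes can also be pinned to a thin quadratic layer~\cite{layer} or to quadratic sites in a linear lattice~\cite{mvk,pair}. For one such site, Molina, Vicencio, and Kivshar~\cite{mvk} found up to three stationary modes at a given power, together with a threshold below which there are none. Brazhnyi and Malomed~\cite{pair} obtained the corresponding thresholds for two sites. Such {\em excitation thresholds} are common in lattices~\cite{flach}, and for the discrete nonlinear Schr\"odinger equation Weinstein~\cite{weinstein} conjectured that all solutions below the ground-state threshold disperse. Lattices with a phase symmetry can also carry localized states with two frequencies. These have been constructed from uncoupled sites~\cite{ja}, from internal modes of solitons~\cite{kw}, and from two linear bound states~\cite{maeda}.

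In this paper, we show that the threshold of Ref.~\cite{mvk} can exceed the power needed for self-trapping by an arbitrarily large factor, and we find the true threshold for large mismatch and weak SH coupling. It is set by {\em pulsating modes} that bifurcate from the FF and SH band edges at once and are bound by cascaded cross-phase modulation~\cite{cascade}. The proof that nothing is trapped at lower power covers all inputs. It uses two ideas known from cubic point nonlinearities on the line: reduction to an equation at the defect~\cite{adami}, and a sharp Gagliardo--Nirenberg inequality~\cite{holmer}. In that setting, diffraction of all finite-power inputs is known for the defocusing sign~\cite{hkv}.

Section~II introduces the model and constructs the pulsating modes. Section~III proves diffraction below their threshold, and Sec.~IV summarizes the results.

\section{Pulsating two-color modes}

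The model of Ref.~\cite{mvk} is
\be\label{model}
\begin{aligned}
&i\frac{du_n}{dz}+c_u(u_{n+1}+u_{n-1})+2\bar u_0v_0\delta_{n0}=0,\\
&i\frac{dv_n}{dz}+c_v(v_{n+1}+v_{n-1})-\Delta v_n+u_0^2\delta_{n0}=0,
\end{aligned}
\ee
with $c_u,c_v>0$. The power $P=\sum_n(|u_n|^2+2|v_n|^2)$ is conserved, so solutions in $\ell^2$ exist for all $z$. The map $(u_n,v_n)\to(-1)^n(\bar u_n,-\bar v_n)$ reverses the sign of $\Delta$. We therefore put
\[
a=2c_u,\qquad b=2c_v,\qquad \Delta=-d\le0 .
\]
Linear waves proportional to $e^{i\omega z}$ fill the bands $|\omega|\le a$ and $|\omega-d|\le b$. We define
\[
m_1=\sqrt{\omega^2-a^2},\quad m_2=\sqrt{(\omega-d)^2-b^2},\quad
\eta_1=\frac{\omega-m_1}{a},\quad \eta_2=\frac{\omega-d-m_2}{b}.
\]
The roots are boundary values from ${\rm Im}\,\omega<0$, with $m_j\sim\omega$ at infinity. They are positive above their band, negative below it, and imaginary inside it. Outside the band, a source $Fe^{i\omega z}$ at $n=0$ drives the field $(F/m_j)\eta_j^{|n|}e^{i\omega z}$, and
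\be\label{sums}
\sum_n\eta_1^{2|n|}=\frac{\omega}{m_1},\qquad \sum_n\eta_2^{2|n|}=\frac{\omega-d}{m_2}.
\ee
We assume that the mismatch is large enough for
\be\label{nonres}
\Omega_0\equiv d+b-2a>2\max(a,b).
\ee

{\em Stationary modes.} The modes of Ref.~\cite{mvk} have frequencies $\lambda$ and $2\lambda$, with $v_0=m_1(\lambda)/2$ and $u_0^2=m_1(\lambda)m_2(2\lambda)/2>0$. Their power is
\be\label{Pstat}
P=\frac{\lambda m_2}{2}+\frac{m_1^2(2\lambda-d)}{2m_2}.
\ee
There are two branches, $\lambda<-a$ and $\lambda>(d+b)/2$. On the first, the infimum of $P$ is $\frac a2\sqrt{(d+2a)^2-b^2}$, as in Ref.~\cite{mvk}. On the second, $P>m_1^2/2>[(d+b)^2-4a^2]/8$. The stationary threshold $P_{\rm st}$, the infimum over both branches, thus stays bounded away from zero as $b\to0$.

{\em Pulsating modes.} We now look for solutions
\[
u_n=\sum_jU_j\,\eta_1(\lambda+j\Omega)^{|n|}e^{i(\lambda+j\Omega)z},\qquad
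v_n=\sum_jV_j\,\eta_2(2\lambda+j\Omega)^{|n|}e^{i(2\lambda+j\Omega)z},
\]
with real summable coefficients. Equations~(\ref{model}) become
\be\label{harm}
m_1(\lambda+j\Omega)U_j=2\sum_lU_lV_{j+l},\qquad
m_2(2\lambda+j\Omega)V_j=\sum_lU_lU_{j-l}.
\ee
We place one harmonic of each field just above its band,
\[
\lambda=\sqrt{a^2+A^2},\qquad 2\lambda+\Omega=d+\sqrt{b^2+B^2},
\]
so that the coefficients of $U_0$ and $V_1$ on the left of Eqs.~(\ref{harm}) are $A$ and $B$. By Eq.~(\ref{nonres}), all other harmonics stay away from their bands. The reciprocals of their coefficients are analytic and bounded near $A=B=0$, uniformly in $j$.

Since $\ell^1$ is a convolution algebra, the implicit function theorem gives all other amplitudes as analytic functions of $(U_0,V_1,A,B)$, with $\ell^1$ norm $O(U_0^2+V_1^2)$. At $A=B=0$, their only quadratic terms are
\be\label{slaved}
U_1\simeq 2U_0V_1/M,\qquad V_0\simeq-U_0^2/N,
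\ee
where
\[
M=\sqrt{(d+b-a)^2-a^2},\qquad N=\sqrt{(d-2a)^2-b^2}.
\]
Equations~(\ref{harm}) are invariant under $U_j\to-U_j$ and under $(U_j,V_j)\to(-1)^j(U_j,V_j)$. The two remaining equations, divided by $U_0$ and $V_1$, are therefore analytic in $(U_0^2,V_1^2,A,B)$. Up to second-order terms in these variables, they read
\[
A=gV_1^2-hU_0^2,\qquad B=gU_0^2,\qquad g\equiv4/M,\quad h\equiv2/N .
\]

We set $B=tA$, with $t$ in a compact subset of $(0,\infty)$. A second use of the implicit function theorem gives
\[
U_0^2=\frac{tA}{g}+O(A^2),\qquad V_1^2=\frac{(g+ht)A}{g^2}+O(A^2).
\]
Both are positive for small $A>0$. Equations~(\ref{harm}) also give $\sum|j|(|U_j|+|V_j|)<\infty$, so we have an exact, exponentially localized solution of Eqs.~(\ref{model}). Its intensities are periodic in $z$, and by Eq.~(\ref{slaved}) they are not constant. Averaging the conserved power over a period and using Eq.~(\ref{sums}), we find
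\be\label{Pt}
P=\frac1g\Big(at+\frac{2b}{t}\Big)+\frac{2bh}{g^2}+O(A).
\ee
The leading part is smallest at $t=\sqrt{2b/a}$, where it equals
\be\label{Pc}
P_c=\frac{2\sqrt{2ab}}{g}+\frac{2bh}{g^2}=M\sqrt{2c_uc_v}+\frac{c_vM^2}{2N}.
\ee
Given any $P>P_c$, the intermediate value theorem solves Eq.~(\ref{Pt}) for $t$ at each small $A$. We conclude that {\em under condition (\ref{nonres}), every power $P>P_c$ is carried by a continuum of pulsating localized modes}.

For fixed $c_u$ and $|\Delta|>8c_u$, we have $P_c/P_{\rm st}=O(\sqrt{c_v})$ as $c_v\to0$. The threshold is already lowered at the couplings $c_u=1$, $c_v=0.5$ of Ref.~\cite{mvk}. For $|\Delta|=8$,
\[
P_c=\sqrt{45}+\tfrac34\sqrt{15}\approx9.61,\qquad P_{\rm st}=\sqrt{143}\approx11.96 .
\]
The second stationary branch does not affect this value of $P_{\rm st}$, because Eq.~(\ref{Pstat}) and the inequality $\sqrt{1+s^2}\ge(3+4s)/5$ give $P\ge\frac{39}{8}+\frac94m_2+\frac{13}{2m_2}>12.5$ on it.

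\section{Diffraction below the threshold}

We now prove that Eq.~(\ref{Pc}) is sharp in the following sense. {\em For every $c_u>0$ and $|\Delta|>8c_u$ there is $c_0>0$ such that, if $0<c_v<c_0$, every solution with $P<P_c$ approaches a solution of the linear array in $\ell^2\times\ell^2$ as $z\to\infty$. In particular, $\sup_n(|u_n|+|v_n|)\to0$.}

We cut the solution off to $0\le z\le L$ and bound a space-time norm $W$ of the defect amplitudes uniformly in $L$. The defect equations express $W$, plus a nonnegative excess, through a quartic interaction. A sharp inequality bounds that interaction by essentially $(P/P_c)W$. The threshold comes out exactly because all corrections to the quartic interaction are controlled by the excess terms.

We fix $a$ and $d>4a$ and take $\ep=b^{1/4}$ small. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $a$ and $d$; for example, $P<P_c\lesssim\ep^2$. Constants $C$ may depend on $b$ and on the solution, but not on $L$. Functions of $\omega$ act as Fourier multipliers in $D=-i\,d/dz$, and the {\em spectrum} of a function is the support of its Fourier transform in $z$. We fix a smooth even cutoff $0\le\chi\le1$ that equals 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. The part of the solution that is odd in $n$ propagates linearly, so we may assume that the solution is even.

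{\em Reduction to the defect.} Let an even field obey $D\psi_n=\frac a2(\psi_{n+1}+\psi_{n-1})+F\delta_{n0}$, and put $\Psi=1_{[0,L]}\psi$. We write $m,\eta$ for $m_1,\eta_1$. The SH field is covered by the replacements $a\to b$ and $\omega\to\omega-d$. Solving the linear equations at $n\ge1$ gives
\be\label{repr}
\Psi_n=\eta^n\Psi_0+1_{z>0}\,\psi^{(0)}_n-1_{z>L}\,\psi^{(L)}_n,\qquad n\ge0 .
\ee
Here $\psi^{(0)}$ and $\psi^{(L)}$ are the odd linear waves that agree with $\psi$ for $n\ge1$ at $z=0$ and $z=L$, respectively. The equation at $n=0$ becomes
\be\label{defect}
m\Psi_0=1_{[0,L]}F+s,\qquad
\hat s=-i\sum_n\eta^{|n|}\big[\psi_n(0)-e^{-i\omega L}\psi_n(L)\big].
\ee
We need three bounds:
\begin{gather}
\int|\hat s|^2|\eta/m|\,d\omega\le C,\qquad \int_{\rm band}|m|\,|\hat\Psi_0|^2d\omega\le C,\label{flux}\\
\Big|\chi\Big(\frac{D\mp a}{a\rho}\Big)\Psi_0\Big|\lesssim\rho^{1/4}\sup_z\|\psi\|_{\ell^2}\qquad(\rho>0).\label{edge}
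\end{gather}
The first follows from $|\eta/m|\,d\omega=|d\eta|$, using Parseval's identity on $|\eta|=1$ and Hilbert's inequality on $-1<\eta<1$. For the second, we integrate
\[
(D-a\cos k)\sum_{n\ge1}\psi_n\sin kn=\tfrac a2\psi_0\sin k
\]
against $e^{-iaz\cos k}$ over $[0,L]$ and use Parseval's identity in $k$.

Equation~(\ref{edge}) is trivial for $\rho\ge1$. For $\rho<1$ and the upper sign, let $\Phi$ be the field obtained by applying the multiplier to every $\Psi_n$, and normalize $\sup\|\psi\|_{\ell^2}=1$. Then $\|\Phi\|_{\ell^2}\lesssim1$. The lattice equation, including the filtered jumps at $z=0,L$, shows that the second differences of $\Phi$ at $n\ge1$ have $\ell^2$ norm $O(\rho)$. Hence $|\Phi_0|\lesssim|\Phi_j|+|\Phi_{2j}|+j^{3/2}\rho$, and we average over $1\le j\le\rho^{-1/2}$. The lower sign follows by staggering.

{\em Amplitude of the FF wave.} The power gives only $|u_0|,|v_0|\lesssim\ep$. We improve the first bound by estimating $\mu=\limsup_{z\to\infty}|u_0|$. The kernel of $\eta$ is $i1_{z>0}J_1(az)/z$, which is integrable. Thus Eqs.~(\ref{defect}) and (\ref{edge}) also hold for $L=\infty$, with a source that tends to zero as $z\to\infty$.

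Let $\chi_1$ and $\chi_2$ be fixed narrow cutoffs equal to 1 near $[-a,a]$ and near $d$. From $(D-d)v_0=bv_1+u_0^2$ and Eq.~(\ref{defect}), the upper limits of $|(1-\chi_2)v_0|$ and $|(1-\chi_1)u_0|$ are $O(\ep^2)$ and $O(\ep\mu)$. So $F=2\bar u_0v_0$ equals $2\,\overline{\chi_1u_0}\,\chi_2v_0$, whose spectrum is far from the FF band, plus a term with upper limit $O(\ep^2\mu)$.

Let $\chi_\rho$ be the sum of the two multipliers in Eq.~(\ref{edge}). A dyadic decomposition near $\pm a$ shows that the kernel of $(1-\chi_\rho)/m_1$ has $L^1$ norm $O(\rho^{-1/2})$. Therefore
\[
\mu\lesssim\ep\rho^{1/4}+(\ep+\ep^2\rho^{-1/2})\mu .
\]
Taking $\rho$ to be a large multiple of $\ep^4$ gives $\mu\lesssim\ep^2$. After a shift of the origin of $z$, the functions
\[
U=\ep^{-2}1_{[0,L]}u_0,\qquad V=\ep^{-1}1_{[0,L]}v_0
\]
satisfy $|U|,|V|\lesssim1$.

{\em Separation of the harmonics.} Let $K(\omega)$ be the autocorrelation of a smooth nonnegative even bump, with $K(0)=1$ and support in $|\omega|<\min(a,d-4a)/20$. Then $0\le K\le1$, $1-K=O(\omega^2)$, and the kernel of $K$ is a probability density. We put $K_\pm=K(\omega\mp a)$, $K_2=K(\omega-d-b)$, and $\nu=(\omega-d-b)/b$. The SH band is $-2\le\nu\le0$, and $|m_2|=b|\nu(\nu+2)|^{1/2}$. The parts of the fields near the band edges are
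\[
x=K_+U,\qquad x_-=K_-U,\qquad y_-=\chi(2\nu+4)V,\qquad y_+=K_2(V-y_-).
\]
All four are $O(1)$ pointwise. We write $\xi=x+x_-$ and $y=y_++y_-=\kappa V$, where $K_2\le\kappa\le1$, and we define $p,q$ by
\[
U=\xi+\ep p,\qquad V=y+\ep^3q .
\]
With rescaled sources $s_j$, Eq.~(\ref{defect}) gives
\begin{align}
\ep^{-2}m_1U&=2\ep^{-1}\bar\xi y+f_1+s_1,& f_1&=2\bar py+2\ep^2\bar Uq,\label{eqU}\\
b^{-1}m_2V&=\ep^{-1}\xi^2+f_2+s_2,& f_2&=p(\xi+U).\label{eqV}
\end{align}
Consequently,
\be\label{pq}
p=G_1(2\bar\xi y+\ep f_1+\ep s_1),\qquad q=G_2(\xi^2+\ep f_2+\ep s_2),
\ee
where $G_1=(1-K_+-K_-)/m_1$ and $G_2=(1-\kappa)/m_2$. These multipliers obey $|G_j|\lesssim\varpi_j^2$, with
\[
\varpi_1=\min(1,|\omega-a|^{1/4}),\qquad\varpi_2=\min(1,|\omega-d-b|^{1/4}).
\]

The functions $x$, $x_-$, $y$ have narrow spectra around the {\em carriers} $a$, $-a$, $d+b$, and the same holds for their products with the corresponding sums and differences of carriers. We drop scalar products of functions with disjoint spectra without comment. The condition $d>4a$ ensures, in particular, that $x^3\bar y$ and $x^2\bar x_-$ are orthogonal to both $\xi$ and $\bar xy$.

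From now on, integrals over $z$, norms $\|\cdot\|_l$, and the product $\ip{f}{f'}=\int\bar ff'$ use the measure $b\,dz$. We abbreviate $\|\cdot\|_2$ to $\|\cdot\|$, and $O_2(Z)$ denotes a function of norm $O(Z)$. For $f$ with carrier $\omega_0$, we put $\partial=(D-\omega_0)/b$ and $[f]_s=\||\partial|^sf\|$. We introduce the finite nonnegative quantities
\begin{gather*}
X=\ep^{-2}\ip{x}{|m_1|U},\qquad X_-=\ep^{-2}\ip{x_-}{|m_1|U},\\
E=b^{-1}\ip{y}{|(\nu+1)m_2|V},\qquad S=b^{-1}\ip{y}{|\nu m_2|V},
\end{gather*}
and $W=1+X+X_-+E$. By Eq.~(\ref{flux}), the bands contribute at most $C$ to each of them, and $S\le CW$. The errors will be measured by
\begin{gather*}
R_0^2=S+\|xx_-\|^2+\|x_-\|_4^4+C_*W^{1/2},\\
R^2=R_0^2+[x]_{3/4}^2+\|xy_-\|^2+\|x_-y\|^2,
\end{gather*}
where $C_*$ is a large constant independent of $L$.

{\em Estimates of products.} We use two standard tools. The first is the refined Sobolev inequality~\cite{bcd}: if $\|\chi(\partial/\rho)f\|_\infty\lesssim\rho^{1/4}$ for all $\rho>0$, then
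\[
\big\||\partial|^sf\big\|_l^l\lesssim[f]_t^2,\qquad 0\le s<t,\qquad l=2\,\frac{4t+1}{4s+1}.
\]
By Eq.~(\ref{edge}), this applies to $x$, $x_-$, $y_+$, and also to $y_-$ with carrier $d-b$. The second is the fractional Leibniz rule~\cite{leibniz}: for $s>0$ and exponents in $(1,\infty)$ with $1/l=1/l_1+1/l_2=1/l_3+1/l_4$,
\[
\big\||\partial|^s(ff')\big\|_l\lesssim\big\||\partial|^sf\big\|_{l_1}\|f'\|_{l_2}+\|f\|_{l_3}\big\||\partial|^sf'\big\|_{l_4}.
\]

The choice $t=1/4$ gives
\be\label{L4}
\|x\|_4^4+\|x_-\|_4^4+\|y_+\|_4^4\le CW,\qquad \|y_-\|_4^4\lesssim S .
\ee
The weight in $S$ gives $[y_+]_{3/4}^2+[y_+]_1^2+\|(\nu+2)y_-\|^2\lesssim S$. Hence
\be\label{e}
e\equiv\nu y=-2y_-+O_2(S^{1/2}),\qquad \|\xi y_-\|+\|\xi e\|\lesssim R .
\ee
The choice $t=3/4$ bounds $\|f\|_8^8$, $\||\partial|^{1/4}f\|_4^4$, and $\||\partial|^{1/2}f\|_{8/3}^{8/3}$ by $O(R^2)$ for $f=x$ and by $O(S)$ for $f=y_+$. The first two bounds extend to $y$, because $y_-$ is bounded, has spectrum near $\nu=-2$, and obeys Eq.~(\ref{L4}). Thus every quartic monomial in $x,y$ and their conjugates is $O_2(R)$, and
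\be\label{cubic}
[|x|^2x]_{1/4}+[|x|^2y]_{1/4}\lesssim R,\qquad [|y|^2x]_{1/4}\lesssim R^{1/2}S^{1/4}.
\ee
In particular, $\varpi_1(|x|^2x)$, $\varpi_1(|y|^2x)$, and $\varpi_2(|x|^2y)$ are $O_2(\ep R)$.

Let $\phi=\bar xy$. The spectrum of $x$ is bounded, so $[x]_1\lesssim R/\ep$. The same bound follows for $[\phi]_1$, $[\bar xy_-]_1$, and $[x^2]_1$. The Leibniz rule gives $[x^2]_{1/2}+[\bar xy_+]_{1/2}\lesssim R$, and interpolation gives $[\bar xy_-]_{1/2}^2\lesssim R^2/\ep$. Near the carriers of $\phi$ and $x^2$, the multipliers $G_1$ and $G_2$ are real and smooth, and at the carriers they equal $1/M$ and $-1/N$. Therefore
\be\label{freeze}
\begin{aligned}
G_1\phi&=\phi/M+O_2(\ep^3R),&\ip{G_1\phi}{\phi}&=\|\phi\|^2/M+O(\ep^3R^2),\\
G_2x^2&=-x^2/N+O_2(\ep^3R),&\ip{G_2x^2}{x^2}&=-\|x\|_4^4/N+O(\ep^3R^2).
\end{aligned}
\ee

By Eqs.~(\ref{flux}) and (\ref{L4}), we have $\|G_js_j/\varpi_j\|+\|K_+s_1\|\le C$, and every scalar product with $s_j$ used below is at most $CW^{1/2}$. We choose $C_*$ so that these norms are at most $\ep^3R$, and so that these products and the band contributions are at most $\ep^3R^2$. They are included in the error terms from here on.

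{\em The cascaded fields.} In analogy with Eq.~(\ref{slaved}), we write
\[
p=2\phi/M+r_1,\qquad q=-x^2/N+r_2 .
\]
Let $\Theta$ denote any of $U$, $\xi$, $x$. Since $U=x+x_-+2\ep\phi/M+\ep r_1$, we have
\be\label{Theta}
\bar\Theta x^2=|x|^2x+O_2(R+\|r_1\|),\qquad \Theta\phi=|x|^2y+O_2(R+\|r_1\|).
\ee
It follows that $f_2=g|x|^2y+O_2(R+\|r_1\|)$ and
\be\label{f1}
f_1=g|y|^2x-h\ep^2|x|^2x+2\bar r_1y+\ep^2O_2(R+\|r_1\|+\|r_2\|).
\ee
On the other hand, Eqs.~(\ref{pq}) and (\ref{freeze}) give
\be\label{r}
r_1=2G_1(\bar x_-y)+\ep G_1f_1+\varpi_1O_2(\ep^3R),\qquad r_2=\ep G_2f_2+\varpi_2O_2(R).
\ee
Using $|G_j|\lesssim\varpi_j^2$ and absorbing the small multiples of $\|r_j\|$, we obtain
\be\label{rbounds}
\|r_1/\varpi_1\|+\|\varpi_1f_1\|\lesssim\|x_-y\|+\ep R,\qquad \|r_2/\varpi_2\|\lesssim R .
\ee

To improve the bound on $x_-y$, we take the real scalar product of Eq.~(\ref{eqU}) with $x_-$. As $m_1$ is negative below the band,
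\[
-X_-=2\re\ip{r_1}{\bar x_-y}+2\ep^2\re\ip{x_-U}{q}+O(\ep^3R^2).
\]
Here $\ip{x_-U}{q}=\ip{x_-U}{r_2}-\ep N^{-1}\ip{r_1}{\bar x_-x^2}=O(R^2)$. We insert Eq.~(\ref{r}) in the first term and use $G_1\gtrsim1$ on the spectrum of $\bar x_-y$. The result, combined with Eqs.~(\ref{r}) and (\ref{rbounds}), is
\be\label{lower}
X_-+\|x_-y\|^2+\|r_1/\varpi_1\|^2\lesssim\ep^2R^2,\qquad r_1=2G_1(\bar x_-y)+O_2(\ep^2R).
\ee

Let ${\cal A},{\cal A}'$ be functions of the form $c\phi+\varpi_1O_2(R)$, and let ${\cal B}=c'x^2+\varpi_2O_2(R)$, with bounded constants $c,c'$. Then
\be\label{tri}
|\ip{y}{{\cal AA}'}|+|\ip{\Theta{\cal A}}{{\cal B}}|\lesssim R^2 .
\ee
Indeed, terms with two remainders are $O(R^2)$ because $y$ and $\Theta$ are bounded. In terms with one remainder, we move $\varpi_j$ onto the other factor, which is $|y|^2x$, $\bar\Theta x^2$, or $\Theta\phi$, and use Eqs.~(\ref{cubic}) and (\ref{Theta}). The terms without remainders vanish, except for $\ip{U\phi}{x^2}=\ep\ip{r_1}{x^3\bar y}=O(R^2)$.

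The functions $p$ and $G_1\phi$ are of type ${\cal A}$, and $q$ and $G_2x^2$ are of type ${\cal B}$. So Eq.~(\ref{tri}) bounds $\ip{G_1\phi}{f_1}$ and $\ip{G_2x^2}{f_2}$ by $O(R^2)$. Equations~(\ref{pq}) and (\ref{freeze}) then give
\be\label{main}
\ip{\phi}{p}=\frac g2\|\phi\|^2+O(\ep R^2),\qquad \ip{x^2}{q}=-\frac h2\|x\|_4^4+O(\ep R^2).
\ee

{\em The balance relation.} We have
\begin{gather*}
\ip{x}{f_1}=2\ip{p}{\phi}+2\ep^2\big(\ip{x^2}{q}+\ip{xx_-}{r_2}+\ep\ip{xp}{q}\big),\\
\ip{\zeta}{f_2}=2\ip{\bar\xi\zeta}{p}+\ep\ip{\zeta}{p^2},\qquad \zeta=y,\ e,\ y_- .
\end{gather*}
These identities yield
\be\label{tests}
X=g\|\phi\|^2-h\ep^2\|x\|_4^4+O(\ep R^2),\qquad
\ip{\zeta}{f_2}=g\ip{\bar x\zeta}{\phi}+O(\ep R^2).
\ee
For $X$ and for $\zeta=y$, this follows from Eqs.~(\ref{eqU}) and (\ref{lower})--(\ref{main}). For $\zeta=e$ or $y_-$, we insert $p=2\phi/M+r_1$ and use $\ip{\zeta}{\phi^2}=0$, Eq.~(\ref{e}), and $\|r_1\|\lesssim\ep R$. The term $\ep\ip{\zeta}{r_1^2}$ is $O(\ep R^2)$ because $\zeta$ is a bounded function plus $O_2(R)$, while $\ep|r_1|\lesssim1$.

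Outside the SH band, $m_2$, $\nu$, and $\nu+1$ have the same sign. The real scalar product of the left side of Eq.~(\ref{eqV}) with $y+2e$ is therefore $E+S$, up to band contributions. Adding $X$ and $X_-$, we obtain
\[
X+X_-+E+S=\int\Big(2g|x|^2\,\re[\bar y(y+e)]-h\ep^2|x|^4\Big)+O(\ep R^2).
\]

We next replace $y$ by $\tilde y=K_2V$, and put $\beta=\re[\overline{\tilde y}\,(\nu+1)\tilde y]$. The difference $\theta=y-\tilde y=(1-K_2)y_-$ has spectrum near $\nu=-2$. It equals $O(b^2)y_-+O_2(b^2R)$, and $(\nu+2)\theta=O_2(b^2R)$. Direct expansion gives
\[
\re[\bar y(y+e)]-\beta=\re(\bar\theta e)+|\theta|^2+\re[(\bar y-\bar\theta)(\nu+2)\theta].
\]
By Eqs.~(\ref{e}) and (\ref{cubic}), the integral of this expression against $|x|^2$ is $O(b^2R^2)$. Hence
\be\label{balance}
W+S=\int\big(2g|x|^2\beta-h\ep^2|x|^4\big)+O(\ep R^2).
\ee

{\em Size of the error.} We now show that $R\lesssim R_0$. First, we apply $K_+$ to Eq.~(\ref{eqU}) and use Eqs.~(\ref{f1}) and (\ref{lower}). The term $\overline{G_1(\bar x_-y)}\,y$ has carrier $-a$ and drops out. With Eq.~(\ref{cubic}), this gives
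\[
[x]_{3/4}\lesssim\ep^{-1}\|\varpi_1K_+(f_1+s_1)\|\lesssim R^{1/2}S^{1/4}+\ep R .
\]

Second, $\re\ip{y_-}{m_2V}\le0$, so Eqs.~(\ref{eqV}) and (\ref{tests}) give
\[
\|xy_-\|^2\le|\ip{y_-}{|x|^2y_+}|+O(\ep R^2).
\]
Let $x_l=\chi(4\partial)x$ and $y_l=\chi(4\partial)y_+$. Then $\|x-x_l\|\lesssim R$, $\|y_+-y_l\|\lesssim S^{1/2}$, and $\ip{y_-}{|x_l|^2y_l}=0$. The scalar product above is thus at most a constant times
\[
\|xy_-\|\,\|y_+-y_l\|+\|x-x_l\|\,\|x\|_8\|y_+\|_8\|y_-\|_4\lesssim R^{5/4}S^{3/8}.
\]
Together with Eq.~(\ref{lower}), these bounds give $R^2\lesssim R_0^2+R^{5/4}R_0^{3/4}+\ep R^2$. For small $\ep$, Young's inequality yields
\be\label{RR0}
R\lesssim R_0 .
\ee

{\em The sharp inequality.} Consider the three filtered lattice fields
\[
\Phi^{1,2}_n=\ep^{-1}K_\pm(1_{[0,L]}u_n),\qquad \Phi^3_n=\sqrt2\,\ep^{-1}K_2(1_{[0,L]}v_n).
\]
Since $K(2a)=0$, the functions $e^{\pm iaz}$ are orthonormal with respect to the probability kernel of $K$. Bessel's inequality then gives, at every $z$,
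\be\label{bessel}
\sum_{j=1}^3\|\Phi^j\|_{\ell^2}^2\le P/\ep^2 .
\ee
For each field, let $\Gamma_n=\eta^{|n|}1_{\rm out}\Phi_0$ be its evanescent part, where $1_{\rm out}$ removes the band. We measure the rest by
\[
{\cal M}(z)=\max_j\,\sup_{J\ge1}\Big(\frac1J\sum_{|n|\le J}|\Phi^j_n-\Gamma^j_n|^2\Big)^{1/2}.
\]

We claim that $\|{\cal M}\|_4\le C$. By Eqs.~(\ref{repr}) and (\ref{flux}), $\Phi_n-\Gamma_n$ for $n\ge0$ is a sum of linear waves $\int e^{ikn+iaz\cos k}f(k)\,dk$ with $\|f\|_{L^2}\le C$, or of their SH analogues. Some are cut off in $z$ and convolved with an integrable kernel, which preserves the claimed bound.

The part of such a wave with $|\cos k|\ge1/2$ lies in $L^4_z\ell^\infty_n$. This is the Strichartz estimate that follows by the $TT^*$ argument~\cite{bcd} from the van der Corput bound $C|z|^{-1/2}$ on its propagator. For the other part, Plancherel's theorem bounds the $L^2_z$ norm uniformly in $n$. Its mean square over $J$ sites therefore has integral at most $C$ and supremum at most $C/J$. Summing the squared $L^2_z$ norms of these means over dyadic $J$ proves the claim.

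For $\Gamma=\Gamma^1$ and $l\ge0$, we use the identity
\[
|\Gamma_0|^2=|\Gamma_l|^2+\re\sum_{0\le n<l}(\bar\Gamma_n+\bar\Gamma_{n+1})(\Gamma_n-\Gamma_{n+1}),
\]
and for $\Gamma^2$ its staggered version. For $\Gamma=\Gamma^3$, the relations $m_2/b=(\eta_2^{-1}-\eta_2)/2$ and $\nu+1=\eta_2+m_2/b$ give another telescoping sum,
\[
\Gamma_0\cdot(\nu+1)\Gamma_0=\Gamma_l\Gamma_{l+1}+\sum_{|n|\le l}\Gamma_n\cdot\frac{m_2}{b}\Gamma_n .
\]
We put
\[
Z^{1,2}_n=\sqrt a\,\ep^{-2}(\Gamma^{1,2}_n\mp\Gamma^{1,2}_{n+1}),\qquad Z^3_n=\frac{m_2}{\sqrt2\,b}\Gamma^3_n .
\]
Outside the FF band, $2(1-|\eta_1|)/(1+|\eta_1|)\le|m_1|/a$. With Eq.~(\ref{sums}), Plancherel's theorem then bounds $\int\|Z^j\|_{\ell^2}^2$ by $X$, $X_-$, and $E$ for $j=1,2,3$.

Let
\[
Q=\sqrt a\,(|x|^2+|x_-|^2)+\sqrt2\,|\beta|,
\]
and let $Q_{\rm out}$ be the same expression with the band parts of $x$, $x_-$, $\tilde y$ removed. We average the telescoping identities over $0\le l<J$ and apply the Cauchy--Schwarz inequality, using evenness in $n$. This gives
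\[
Q_{\rm out}\le\sum_j\big(\Pi_j\|Z^j\|_{\ell^2}+\Pi_j^2/J\big),\qquad
\Pi_j\equiv\Big(\sum_{|n|\le J}|\Gamma^j_n|^2\Big)^{1/2}\le\|\Phi^j\|_{\ell^2}+\sqrt J{\cal M}.
\]
Fix $\delta>0$. Where ${\cal M}\le\delta$, we take $J=\lfloor\delta^2/{\cal M}^2\rfloor$, letting $J\to\infty$ if ${\cal M}=0$. By Eq.~(\ref{bessel}),
\[
Q_{\rm out}\le(\sqrt P/\ep+2\delta)\Big(\sum_j\|Z^j\|_{\ell^2}^2\Big)^{1/2}+C{\cal M}^2 .
\]
The set where ${\cal M}>\delta$ has measure at most $C$, and $Q\le C$ everywhere. The band parts of $x$, $x_-$, $\tilde y$ are bounded by $C{\cal M}$, so they and the band part of $(\nu+1)\tilde y$ have $L^4$ norm at most $C$. Hence $\|Q-Q_{\rm out}\|\le CW^{1/4}$ by Eq.~(\ref{L4}). Since $P<P_c$, a small enough $\delta$ gives
\be\label{GN}
\frac{\ep^2}{P_c}\|Q\|^2\le(1-\gamma)W+CW^{3/4}
\ee
with some $\gamma>0$ independent of $L$.

{\em Complete diffraction.} The value (\ref{Pc}) is the one that completes the following square. With $\Lambda=P_c/\ep^2$ and any real $\alpha,\alpha'$,
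\[
(\sqrt a\,\alpha+\sqrt2\,\alpha')^2-\Lambda(2g\alpha\alpha'-h\ep^2\alpha^2)
=2\Big[\alpha'-\Big(\sqrt{a/2}+\frac{h\ep^2}{g}\Big)\alpha\Big]^2 .
\]
Taking $\alpha=|x|^2$ and $\alpha'=|\beta|$, we see that the integrand in Eq.~(\ref{balance}) is at most $\Lambda^{-1}(Q^2-2a|xx_-|^2-a|x_-|^4)$. Equations~(\ref{balance}), (\ref{RR0}), and (\ref{GN}) now give
\[
\gamma W+S+\frac a\Lambda\big(\|xx_-\|^2+\|x_-\|_4^4\big)\le CW^{3/4}+O(\ep)\big(S+\|xx_-\|^2+\|x_-\|_4^4\big).
\]
Since $\Lambda\lesssim1$, the last term is absorbed on the left once $\ep$ is below a bound that depends only on $a$ and $d$, and not on $\gamma$. Thus $W\le C$, and then $R\le C$.

We let $L\to\infty$. By Fatou's lemma, the limiting functions satisfy $\xi,y\in L^4$ and $p,q\in L^2$, and all are bounded. Each of the forcing terms $2\bar u_0v_0$ and $u_0^2$ is therefore a sum of two parts. One lies in $L^{4/3}$. The other is a multiple of $\bar\xi y$ or $\xi^2$, which lies in $L^2$ and has compact spectrum disjoint from the corresponding band.

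By Duhamel's formula, convergence to a linear wave follows if, for each part $F$,
\[
\int_{\rm band}\Big|\int_{z_1}^{z_2}e^{-i\omega z}F\,dz\Big|^2\frac{d\omega}{|m_j|}\to0\qquad(z_1,z_2\to\infty).
\]
For the first part, this follows from the Sobolev embedding $L^{4/3}\subset\dot H^{-1/4}$, applied at both band edges. For the second, the inner integral equals $-i[e^{-i\omega z}(D-\omega)^{-1}F]_{z_1}^{z_2}$. It is uniformly bounded and tends to zero by the Riemann--Lebesgue lemma, so dominated convergence applies. Linear waves in $\ell^2$ tend to zero uniformly in $n$, which completes the proof.

\section{Conclusions}

We have shown that, far from phase matching, an array with one quadratic waveguide supports a continuum of exact pulsating modes at every power above the value $P_c$ of Eq.~(\ref{Pc}). For $|\Delta|>8c_u$ and sufficiently weak SH coupling, every input with lower power diffracts completely. In this regime $P_c$ is the exact self-trapping threshold. It behaves as $[2c_uc_v|\Delta|(|\Delta|-4c_u)]^{1/2}$ for $c_v\to0$, while the stationary threshold remains finite. We have not computed the bound $c_0$ on the coupling, and outside the range covered by Sec.~III the construction gives only an upper bound on the threshold. The borderline case $P=P_c$ and the stability of the pulsating modes are also left open.

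\end{document}
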